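\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator\Str{Str}
\DeclareMathOperator\Gla{Gla}
\DeclareMathOperator\loc{loc}
\DeclareMathOperator*\esssup{ess\,sup}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{frontmatter}

\title{The critical curve and the sharp lifespan for a weakly coupled system of semilinear damped wave equations with mixed nonlinear terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $\Box u+b_1(t)u_t=|v|^q$, $\Box v+b_2(t)v_t=|u_t|^p$ in $n$ space dimensions and show that its critical curve is
\[
\max\Big\{\frac{q+1+p^{-1}}{pq-1},\frac{p+1+(pq)^{-1}}{pq-1}\Big\}=\frac{n-1}{2}.
\]
For arbitrary summable coefficients $b_1,b_2$ we prove blow-up below and on this curve. This enlarges the known blow-up region, and for $n=3$ it confirms a conjecture of Dai-Fang-Wang. For smooth coefficients of short range we prove matching lower bounds for the lifespan and global existence above the curve. For $n=2,3$ these existence results cover all $p,q>1$ and need no symmetry. For $n\geqslant4$ they hold for radial data in an open set of exponents containing the closed blow-up region. A counterexample shows that the unrestricted existence theorem for bounded solutions fails in every dimension $n\geqslant4$.
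\end{abstract}

\begin{keyword}
Weakly coupled system \sep Mixed nonlinearities \sep Scattering damping \sep Critical curve \sep Lifespan \sep Global existence
\MSC[2020] 35L71 \sep 35B44 \sep 35B33
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{align}\label{sys}
\begin{cases}
u_{tt}-\Delta u+b_1(t)u_t=|v|^q, & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v+b_2(t)v_t=|u_t|^p, & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\varepsilon(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{align}
where $p,q>1$, $\varepsilon>0$ is small and $b_1,b_2\in L^1([0,\infty))$. We determine the curve in the $p$-$q$ plane that separates blow-up from global existence, and the order of the lifespan on and below it. Throughout, $m\doteq\frac{n-1}{2}$ and
\[
\Theta_1\doteq\frac{q+1+p^{-1}}{pq-1}-m,\qquad
\Theta_2\doteq\frac{2+q^{-1}}{pq-1}-m,\qquad
\Theta_3\doteq\frac{p+1+(pq)^{-1}}{pq-1}-m,\qquad
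\Theta\doteq\max\{\Theta_1,\Theta_3\}.
\]

The system couples two classical models. The critical power for $\Box u=|u|^p$ is the Strauss exponent $p_{\Str}(n)$, the positive root of $(n-1)p^2-(n+1)p-2=0$; see \cite{John,GLS,Tat,YZ}. For $\Box u=|u_t|^p$ this role is played by the Glassey exponent $p_{\Gla}(n)=\frac{n+1}{n-1}$; see \cite{Zhou,HWY}.

The undamped version of \eqref{sys} was studied by Hidano-Yokoyama \cite{HY}. They proved blow-up for $\Theta_1>0$, $p<\frac{2n}{n-1}$, and radial global existence for $n=3$, $\Theta_1<0$, $2<p<3$, $q>2$. They also found the sharp lifespan for $p=q=2$, $n=2,3$. Ikeda-Sobajima-Wakasa \cite{ISW} obtained blow-up for $\max\{\Theta_1,\Theta_2\}\geqslant0$.

Our starting point is the work of Palmieri-Takamura \cite{PT}. For nonnegative, continuous and summable $b_1,b_2$ they proved the bound $T(\varepsilon)\lesssim\varepsilon^{-1/\max\{\Theta_1,\Theta_2\}}$ when this maximum is positive. They treated the case where it vanishes for $b_1=b_2=0$. The same region appears in \cite{Liu} for space-dependent damping.

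Dai-Fang-Wang \cite{DFW} showed that this region is not the whole blow-up region. For $b_1=b_2=0$ they proved blow-up when $\frac{p+1}{pq-1}>m$ and $m(q-1)<1$. For $n=3$, $1<q<2$, $2<p<3$ they proved radial global existence when $\Theta_3<0$. They conjectured that for $n=3$ and $q<2$ the critical curve is $p(q-1)=2+\frac1{pq}$, that is, $\Theta_3=0$. For the related system with two nonlinearities of derivative type, sharp lower bounds for the lifespan of radial solutions were recently obtained by Dai-Liu-Wang \cite{DLW}.

Our blow-up proof tests the equations against all dilates of the function of Yordanov-Zhang \cite{YZ}. In \cite{WY,PT} these dilates are averaged first. We keep them separate and take an $L^p$ norm in the dilation parameter at the end, a step which plays the role of the Radon transform estimate in \cite{YZ}. The outcome is a single integral inequality, which we combine with an a priori bound of Kato type \cite{Kato} and with the slicing method of \cite{AKT}.

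For existence we decompose the light cone dyadically in $t+|x|$ and $t-|x|$. The linear estimates use hyperbolic coordinates as in Tataru \cite{Tat} and Klainerman's vector fields \cite{Kl}. In the radial case they use pointwise bounds in the tradition of \cite{John,HY,DFW}.

We work with the following notion of solution, which includes the solutions considered in \cite{PT}.

\begin{defn}
Let the data be integrable and supported in $B_R$. Let $u,v$ be locally integrable on $[0,T)\times\R^n$ and supported in $\{|x|\leqslant t+R\}$, with $u_t\in L^p_{\loc}$ and $v\in L^q_{\loc}$. We call $(u,v)$ a \emph{weak solution} of \eqref{sys} on $[0,T)$ if, for every $\phi\in\mathcal C^\infty(\R^n)$, the functions $y=\int u\phi\,dx$ and $z=\int v\phi\,dx$ belong to $W^{2,1}_{\loc}([0,T))$, take the initial values prescribed by \eqref{sys}, and satisfy
\[
y''+b_1y'=\int(u\Delta\phi+|v|^q\phi)\,dx,\qquad z''+b_2z'=\int(v\Delta\phi+|u_t|^p\phi)\,dx.
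\]
It is a \emph{bounded energy solution} if moreover $u,v\in\mathcal C([0,T),H^1)\cap\mathcal C^1([0,T),L^2)$ and $u_t,v$ are bounded on compact time intervals. The lifespan $T(\varepsilon)$ is the supremum of all $T$ for which a weak solution exists.
\end{defn}

In low dimensions the sharp lifespan involves the functions
\[
\ell(t)\doteq\Big(1+\int_1^t\tau^{-mpq}\,d\tau\Big)^{\frac1{pq}},\qquad J(t)\doteq t^{\Theta_1}+t^{\Theta_3}\ell(t),\qquad t\geqslant1.
\]
If $mpq>1$, that is, if $n\geqslant3$ or if $n=2$ and $pq>2$, then simply $J(t)\asymp t^\Theta$. Note that $\Theta\leqslant0$ implies $mpq>1$.

We begin with the subcritical case.

\begin{thm}\label{Tsub}
Let $n\geqslant1$, $b_1,b_2\in L^1([0,\infty))$ and $\Theta>0$. Let the data be nonnegative, integrable and supported in $B_R$, with $u_1\not\equiv0$ and $v_0\not\equiv0$. Then, for $0<\varepsilon\leqslant1$,
\[
T(\varepsilon)\leqslant C\varepsilon^{-1/\Theta}.
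\]
If also $v_1\not\equiv0$, then $\varepsilon J(T)\leqslant C$ whenever $1\leqslant T\leqslant T(\varepsilon)$.
\end{thm}

The same damping terms are allowed in the critical case.

\begin{thm}\label{Tcrit}
Let $\Theta=0$, and let $b_1,b_2$ and the data be as in Theorem \ref{Tsub}. Then $T(\varepsilon)\leqslant\exp(C\varepsilon^{-\kappa})$ for $0<\varepsilon\leqslant1$, where
\begin{align}\label{kappa}
\kappa\doteq\begin{cases}
p(pq-1)&\text{if }\ \Theta_1=0>\Theta_3,\\
pq(pq-1)&\text{if }\ \Theta_3=0>\Theta_1,\\
\dfrac{pq(pq-1)}{p^2q+1}&\text{if }\ \Theta_1=\Theta_3=0.
\end{cases}
\end{align}
\end{thm}

\begin{rem}
One has $\Theta_3-\Theta_2=\frac{p-1}{pq}>0$ and $\Theta_3>\frac{p+1}{pq-1}-m$. So these theorems enlarge the blow-up regions of \cite{ISW,PT,DFW}. On the curve $\Theta_2=0$, which is treated as critical in \cite{ISW,PT}, the lifespan is only polynomial in $\varepsilon^{-1}$.
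\end{rem}

The next theorem shows that these results are sharp. We assume that $b_1,b_2$ are smooth and that, for some $\delta>0$,
\begin{align}\label{symb}
|b_j^{(i)}(t)|\leqslant C_i(1+t)^{-1-\delta-i}\qquad\text{for all } i\geqslant0,\ j=1,2.
\end{align}
This covers $b_j=0$ and all multiples of $(1+t)^{-1-\delta}$.

\begin{thm}\label{Tex}
Let $n\geqslant2$, assume \eqref{symb}, and let the data belong to $\mathcal C_0^\infty(B_R)$. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $\min\{p,q\}>\frac{n-1}{2}$;
\item[\rm(b)] $n\geqslant4$, the data are radial, $(n-3)(pq-1)<4q+2$ and $(n-5)(pq-1)<6$.
\end{itemize}
Then there are $c,\varepsilon_0>0$ such that, for $0<\varepsilon\leqslant\varepsilon_0$,
\[
\begin{cases}
T(\varepsilon)=\infty&\text{if }\ \Theta<0,\\
T(\varepsilon)\geqslant\exp(c\varepsilon^{-\kappa})&\text{if }\ \Theta=0,\\
T(\varepsilon)\geqslant\sup\{T\geqslant1:\varepsilon J(T)\leqslant c\}&\text{if }\ \Theta>0.
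\end{cases}
\]
In case {\rm(a)} these existence times are attained by a bounded energy solution, which is unique in its class.
\end{thm}

\begin{rem}
Condition {\rm(a)} always holds for $n=2,3$. For $n\geqslant4$, the inequality $\Theta\geqslant0$ implies $(n-3)(pq-1)<6$, so the open set of exponents in {\rm(b)} contains the closed blow-up region. Hence $\Theta=0$ is the critical curve in every dimension $n\geqslant2$. Under the hypotheses of both the upper and the lower bounds,
\[
T(\varepsilon)\asymp\varepsilon^{-1/\Theta}\quad\text{if }\Theta>0,\ mpq>1,\qquad\quad\log T(\varepsilon)\asymp\varepsilon^{-\kappa}\quad\text{if }\Theta=0.
\]
In the remaining range $n=2$, $pq\leqslant2$, we get $J(T(\varepsilon))\asymp\varepsilon^{-1}$ provided that $v_1\not\equiv0$.
\end{rem}

One may ask whether condition (a) can simply be dropped. For bounded solutions it cannot.

\begin{thm}\label{Tno}
Let $n\geqslant4$, $b_1=b_2=0$ and $(\min\{m,2\}-q)(pq-1)>q$. Then there are data in $\mathcal C_0^\infty(\R^n)$ such that, for every $\varepsilon>0$ and $T>0$, problem \eqref{sys} has no bounded energy solution on $[0,T)$.
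\end{thm}

This applies whenever $q<\min\{m,2\}$ and $p$ is large, in which case $\Theta<0$. In particular, for $n=4,5$ the threshold $\frac{n-1}{2}$ for $q$ in (a) cannot be lowered.

The paper is organized as follows. Section \ref{Sapr} bounds the space-time integral of $|u_t|^p$ from above, and Section \ref{Slow} bounds it from below. Theorems \ref{Tsub} and \ref{Tcrit} follow in Sections \ref{Ssub} and \ref{Scrit}. Section \ref{Slin} contains the linear estimates, and Section \ref{Sex} uses them to prove Theorem \ref{Tex}. Theorem \ref{Tno} is proved in Section \ref{Sno}. Section \ref{Sfin} collects final remarks.

\subsection*{Notations}
We write $B_R=\{|x|\leqslant R\}$, $\Box=\partial_t^2-\Delta$ and $r=|x|$. The constants in $\lesssim$, $\gtrsim$, $\asymp$ may depend on $n,p,q,R,b_1,b_2$ and the data, but not on $\varepsilon$, $T$, the solution or any dyadic parameter. With $\alpha\doteq m(p-1)$ and $\beta\doteq m(q-1)$, a direct computation gives
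\begin{align}\label{id}
1-\beta=q\Theta_3-\Theta_1,\qquad 1-\alpha+\tfrac1{pq}=p\Theta_1-\Theta_3.
\end{align}

\section{Spatial averages and an a priori bound}\label{Sapr}

In Sections \ref{Sapr}--\ref{Scrit}, $(u,v)$ is a weak solution on $[0,T)$, with $b_1,b_2$ and the data as in Theorem \ref{Tsub}. The damping is removed by the following variant of the multiplier argument of Lai-Takamura \cite{LT}.

\begin{lem}\label{Lcomp}
Let $b\in L^1([0,\infty))$, $\lambda\geqslant0$ and $0\leqslant f\in L^1_{\loc}$. Suppose that $y''+by'-\lambda^2y=f$ and $y(0),y'(0)\geqslant0$. Then $y\geqslant e^{-\|b\|_{L^1}}y_*$ and $y'\geqslant e^{-\|b\|_{L^1}}y_*'$, where
\[
y_*(t)=y(0)\cosh\lambda t+y'(0)\frac{\sinh\lambda t}{\lambda}+\int_0^t\frac{\sinh\lambda(t-s)}{\lambda}f(s)\,ds,
\]
with the obvious meaning for $\lambda=0$.
\end{lem}

\begin{proof}
The vector $Y=e^{\int_0^t|b|}(y,y')^{\top}$ solves
\[
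Y'=\begin{pmatrix}|b|&1\\ \lambda^2&|b|-b\end{pmatrix}Y+\begin{pmatrix}0\\ e^{\int_0^t|b|}f\end{pmatrix}.
\]
The entries of the matrix and of the source are at least as large as for $b=0$, where they are nonnegative. Comparing the Picard series term by term proves the claim.
\end{proof}

Our main functional is
\[
Z(t)\doteq t^{-\gamma}N(t),\qquad N(t)\doteq\int_0^t\!\!\int|u_t|^p\,dx\,ds,
\]
where
\begin{align}\label{gamma}
\gamma\doteq n-\tfrac{pq+p+1}{pq-1}=n-mp-p\Theta_1=m-\tfrac1{pq}-\Theta_3.
\end{align}

\begin{prop}\label{Papr}
We have $Z(t)\lesssim1$ for $1\leqslant t<T/2$.
\end{prop}

\begin{proof}
Let $M(t)=\int_0^t\int|v|^q\,dx\,ds$ and $P(t)=\int_0^tN(s)\,ds$. Taking $\phi=1$ and using Lemma \ref{Lcomp} with $\lambda=0$, we get $\int u_t\,dx\gtrsim M$ and $\int v\,dx\gtrsim P$. By H\"older's inequality, for $t\geqslant1$,
\[
N'\gtrsim t^{-n(p-1)}M^p,\qquad M'\gtrsim t^{-n(q-1)}P^q.
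\]
Fix $t\in[1,T/2)$ with $Z(t)>0$, and for $1\leqslant s\leqslant2$ put
\[
N_*(s)=t^{-\gamma}N(ts),\qquad P_*(s)=t^{-\gamma-1}P(ts),\qquad M_*(s)=t^{\frac{2q+1}{pq-1}-n}M(ts).
\]
Then $P_*'=N_*$, $N_*'\gtrsim M_*^p$ and $M_*'\gtrsim P_*^q$, uniformly in $t$. Hence $F=P_*N_*M_*$ satisfies
\[
\frac{F'}{F}\gtrsim\frac{N_*}{P_*}+\frac{M_*^p}{N_*}+\frac{P_*^q}{M_*}\geqslant F^{\frac{pq-1}{pq+2p+2q+4}}\qquad\text{on }(1,2].
\]
The last step is the arithmetic-geometric mean inequality with weights proportional to $pq+q+1$, $q+2$ and $2p+1$. Integration over $[\frac32,2]$ gives $F(\frac32)\lesssim1$. On the other hand, $N_*\geqslant Z(t)$ and $P_*(s)\geqslant(s-1)Z(t)$, so $M_*(\frac32)\gtrsim Z(t)^q$. Therefore $Z(t)^{q+2}\lesssim F(\frac32)\lesssim1$.
\end{proof}

\section{Lower bounds for the integral of the nonlinearity}\label{Slow}

Let $I\doteq\int v_1\,dx$ and $E(t)\doteq t^{p\Theta_1}\big(\int_1^ts^{-\beta}ds\big)^p$. By \eqref{id},
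\begin{align}\label{Elow}
E(t)\gtrsim t^{p\Theta_1}+t^{pq\Theta_3}\quad\text{for }t\geqslant2,\qquad\quad E(t)=(\log t)^p\quad\text{if }\Theta_1=\Theta_3=0.
\end{align}
The next inequality is our iteration frame.

\begin{prop}\label{Plow}
For $16\leqslant t<T$,
\[
Z(t)\gtrsim(\varepsilon t^{\Theta_1})^p+\varepsilon^{pq}E(t)+\big(\varepsilon It^{\Theta_3}\ell(t)\big)^{pq}+\int_1^{t/8}E(t/\tau)\,Z(\tau)^{pq}\,\frac{d\tau}{\tau}.
\]
\end{prop}

\begin{proof}
Let $\Phi(x)=\int_{\mathbb S^{n-1}}e^{\omega\cdot x}dS_\omega$, which means $e^x+e^{-x}$ if $n=1$. Recall from \cite{YZ} that $\Delta\Phi=\Phi$ and $\Phi(x)\asymp(1+|x|)^{-m}e^{|x|}$. In particular, $\Phi\gtrsim1$. For $\tau\geqslant1$ put $\Psi_\tau(t,x)=e^{-t/\tau}\Phi(x/\tau)$.

Let $t\geqslant\tau$ and $\sigma=t+R-|x|\geqslant0$. Since $t/\tau\leqslant(1+|x|/\tau)(1+\sigma/\tau)$, we have
\begin{align}\label{Psi}
\Psi_\tau(t,x)\lesssim(\tau/t)^me^{-\sigma/(2\tau)},\qquad\int_{B_{t+R}}\Psi_\tau(t,x)\,dx\lesssim t^m\tau^{m+1}.
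\end{align}
Take $\phi=\Phi(\cdot/\tau)$ and apply Lemma \ref{Lcomp} with $\lambda=1/\tau$ to both equations. In the second one we keep only the part of the source with time at most $\tau$. This gives
\begin{align*}
\int(u_t\Psi_\tau)(t,x)\,dx&\gtrsim\varepsilon+\int_0^t\!\!\int|v|^q\Psi_\tau\,dx\,ds,\\
\int(v\Psi_\tau)(s,x)\,dx&\gtrsim\varepsilon+\varepsilon I\tau+\tau N(\tau)\doteq\tau^{m+1}h(\tau)\qquad\text{for }s\geqslant2\tau.
\end{align*}
By the second line, H\"older's inequality and \eqref{Psi}, we have $\int|v|^q\Psi_\tau\,dx\gtrsim\tau^{m+1}s^{-\beta}h(\tau)^q$ at times $s\geqslant2\tau$. Therefore
\begin{align}\label{below}
\tau^{-m-1}\int(u_t\Psi_\tau)(t,x)\,dx\gtrsim\varepsilon\tau^{-m-1}+h(\tau)^q\int_{2\tau}^ts^{-\beta}ds\qquad\text{for }1\leqslant\tau\leqslant t/2.
\end{align}

To bound the left-hand side from above, let $g(\sigma)=\int_{|x|=t+R-\sigma}|u_t(t,x)|\,dS$ for $0<\sigma<t+R$, and $g=0$ otherwise. H\"older's inequality gives $\|g\|_{L^p}^p\lesssim t^{2m(p-1)}N'(t)$. By \eqref{Psi}, the left-hand side of \eqref{below} is at most a constant times
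\[
t^{-m}\int_0^\infty e^{-y/2}g(\tau y)\,dy.
\]
By Minkowski's inequality and $p>1$, the $L^p(d\tau)$ norm of this function is $\lesssim t^{-m}\|g\|_{L^p}$. Thus, for almost every $t\geqslant4$,
\[
t^{mp-2m}N'(t)\gtrsim\varepsilon^p+\int_1^{t/2}\Big(\int_{2\tau}^ts^{-\beta}ds\Big)^ph(\tau)^{pq}\,d\tau.
\]
We integrate over $[t/2,t]$ and use that $\int_{2\tau}^{t/2}s^{-\beta}ds\asymp\int_\tau^ts^{-\beta}ds$ for $\tau\leqslant t/8$. With \eqref{id} and \eqref{gamma} we obtain
\[
Z(t)\gtrsim\varepsilon^pt^{p\Theta_1}+\int_1^{t/8}E(t/\tau)\,\tau^{pq\Theta_3}\Big(\varepsilon\tau^{-m-1}+\varepsilon I\tau^{-m}+\tau^{-\frac1{pq}-\Theta_3}Z(\tau)\Big)^{pq}d\tau.
\]
The three terms in the bracket give the last three terms of the statement. For the first, restrict to $1\leqslant\tau\leqslant2$. For the second, use $E(t/\tau)\gtrsim(t/\tau)^{pq\Theta_3}$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{Tsub}}\label{Ssub}

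We may assume $T>32$. Propositions \ref{Papr} and \ref{Plow}, together with \eqref{Elow}, give
\[
\varepsilon t^{\Theta_1}+\varepsilon t^{\Theta_3}+\varepsilon It^{\Theta_3}\ell(t)\lesssim1\qquad\text{for }16\leqslant t<T/2.
\]
Both assertions follow by letting $t\to T/2$. \qed

\section{Critical case}\label{Scrit}

We prove Theorem \ref{Tcrit} by slicing in logarithmic time. In the three cases of \eqref{kappa} let, respectively,
\[
(\eta,\nu)=(\varepsilon^p,0),\qquad(\varepsilon^{pq},0),\qquad(\varepsilon^{pq},p).
\]
By \eqref{Elow}, $E(t)\gtrsim(\log t)^\nu$ for $t\geqslant2$. Put $z(y)=Z(e^y)$. Propositions \ref{Papr} and \ref{Plow} give
\[
1\gtrsim z(y)\gtrsim\eta y^\nu+\int_0^{y-\log8}(y-s)^\nu z(s)^{pq}\,ds\qquad\text{for }\log16\leqslant y<\log(T/2).
\]
Let $20\leqslant\Lambda<\log(T/2)$; if there is no such $\Lambda$, there is nothing to prove. For $j\geqslant1$ set
\[
h_j=2^{-j}\Lambda,\qquad A_j=h_j^{\frac{\nu+1}{pq-1}}\inf_{[\Lambda-h_j,\Lambda]}z.
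\]
Suppose $h_j\geqslant10$. For $y\in[\Lambda-h_{j+1},\Lambda]$ we restrict the integral to $[\Lambda-h_j,\Lambda-\frac34h_j]$, where $y-s\geqslant h_j/4>\log8$. This yields $A_{j+1}\geqslant c_0A_j^{pq}$, with $c_0>0$ independent of $j$.

Let $j_0$ be the first index with $h_{j_0}<10$. Then $A_{j_0}\lesssim1$. If $c_0A_1^{pq-1}\geqslant1$, the sequence is nondecreasing up to $j_0$, so $A_1\leqslant A_{j_0}$. In either case $A_1\lesssim1$. Since $A_1\gtrsim\eta\Lambda^{\nu+\frac{\nu+1}{pq-1}}$, we conclude that
\[
\Lambda\lesssim\eta^{-\frac{pq-1}{\nu pq+1}}=\varepsilon^{-\kappa}.
\]
This proves Theorem \ref{Tcrit}. \qed

\section{Linear estimates}\label{Slin}

In Sections \ref{Slin} and \ref{Sex} we assume the hypotheses of Theorem \ref{Tex}. We translate time so that the data are given at $t_0=R+1$, and put $\xi=t+r$, $\sigma=t-r$. Solutions and sources are defined for $t>t_0$ and vanish for $\sigma<1$. In case (b) they are radial.

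\subsection{Dyadic cells and norms}

On the cone $\{r<t\}$ introduce coordinates and a Riemannian metric by
\[
t=e^\theta\cosh\rho,\qquad x=e^\theta\sinh\rho\;\omega,\qquad g=d\theta^2+d\rho^2+\tanh^2\!\rho\,d\omega^2.
\]
This metric is smooth at $\rho=0$ and has bounded geometry. Let $\Gamma$ denote the scaling field $\partial_\theta$, the rotations, and the boosts $t\partial_i+x_i\partial_t=\omega_i\partial_\rho+\coth\rho\,\nabla_\omega\omega_i$. These fields are bounded with all derivatives with respect to $g$, and they span the tangent spaces uniformly. So the Sobolev norms $H^i(g)$ of integer order can be computed with $\Gamma$.

For dyadic numbers $1\leqslant S\leqslant L$ define the \emph{cell}
\[
D_{L,S}=\{L/2<\xi<2L,\ \ S/2<\sigma<2S\}.
\]
Since $\xi=e^{\theta+\rho}$ and $\sigma=e^{\theta-\rho}$, the cells have uniformly bounded $g$-diameter. Fix radial functions $\chi_D\in\mathcal C_0^\infty(D)$, uniformly bounded with all $g$-derivatives, such that $\sum_D\chi_D=1$ on $\{\sigma\geqslant1\}$.

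\emph{Norms in case} (a). Fix $k$ with $\frac n2<k<\min\{p,q\}+\frac12$ and let
\[
\|f\|_{D,\nu}=\inf\big\{\|\tilde f\|_{H^k(g)}+\|\tilde f\|_{L^\infty}:\ \tilde f=f\text{ on }D\cap\{t>t_0\}\big\}.
\]
The index $\nu$ plays no role in this case. We use the following theorem of Kateb \cite{Kat} (see also the survey \cite{BS}): for real functions on a Euclidean space of any dimension,
\begin{align}\label{Kateb}
\big\||f|^a\big\|_{H^s}\lesssim\|f\|_{L^\infty}^{a-1}\|f\|_{H^s}\qquad\text{if }a>1\text{ and }0<s<a+\tfrac12.
\end{align}

\emph{Norms in case} (b). Let
\[
\|f\|_{D,\nu}=\esssup_{D\cap\{t>t_0\}}\,(r/t)^\nu\big(|f|+r|\partial_\xi f|\big),\qquad\partial_\xi=\tfrac12(\partial_t+\partial_r).
\]
The hypotheses read $(m-1)(pq-1)<2q+1$ and $(m-2)(pq-1)<3$. They allow us to choose
\[
\max\{m-1,\ q(m-2)-1\}<\nu_1<\min\Big\{m,\ qm-1,\ \frac{2q+1}{pq-1}\Big\},\qquad\nu_2=\frac{\nu_1+1}{q}\neq m-1.
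\]
Then $q\nu_2=\nu_1+1$, $p\nu_1\leqslant\nu_2+2$, and
\begin{align}\label{nu}
m-1<\nu_1<m,\qquad\max\{0,m-2\}<\nu_2<m,\qquad\nu_2\neq m-1.
\end{align}

In both cases, for $D=D_{L,S}$, we measure solutions and sources of the two equations by
\begin{align*}
X_1(u;D)&=\|u\|_{D,\nu_1}+S\|u_t\|_{D,\nu_1},&Y_1(F;D)&=\|F\|_{D,\nu_1+1},\\
X_2(u;D)&=\|u\|_{D,\nu_2},&Y_2(F;D)&=\|F\|_{D,\nu_2+2}.
\end{align*}
Multiplication by a radial function that is bounded with all $g$-derivatives is bounded in each $\|\cdot\|_{D,\nu}$. Moreover, uniformly in $D$,
\begin{align}\label{nonlin}
Y_1(|v|^q;D)\lesssim X_2(v;D)^q,\qquad Y_2(|u_t|^p;D)\lesssim\big(S^{-1}X_1(u;D)\big)^p.
\end{align}
In case (a) this is \eqref{Kateb} in a bounded number of charts. In case (b) it is the chain rule.

The goal of this section is the next proposition. Put $\mu\doteq\min\{m,1\}$ and $w(y)\doteq\min\{1,y^\mu\}$.

\begin{prop}\label{Plin}
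Let $j\in\{1,2\}$, $D=D_{L,S}$ and $D'=D_{L',S'}$. In case {\rm(b)} let $\nu_1,\nu_2$ be any numbers satisfying \eqref{nu}. Let $u$ solve $\Box u+b_ju_t=\chi_{D'}F$ with zero data. Then $u=0$ on $D$ unless $L'\leqslant2L$ and $S'\leqslant2S$, and
\begin{align}\label{lin}
L^mX_j(u;D)\lesssim w(L'/S)\,\mathcal A,\qquad\mathcal A\doteq L'^{\,m+1}S'\,Y_j(F;D').
\end{align}
A solution of the homogeneous equation with fixed data as in Theorem \ref{Tex} satisfies $L^mX_j(u;D)\lesssim S^{-\mu}$.
\end{prop}

The support property holds because $\xi$ and $\sigma$ do not decrease along causal curves. The last assertion follows from \eqref{lin}: cutting the solution off near $t=t_0$ produces a smooth, compactly supported source. It remains to prove \eqref{lin}. We assume $b_j=0$ until Section \ref{Sdamp}.

\subsection{Representation formula}

Let $u$ be the forward solution of $\Box u=F$, and put $U=r^mu$, $G=r^mF$. On spherical harmonics of degree $l$ the equation becomes
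\begin{align}\label{EPD}
4U_{\xi\sigma}+h(h-1)r^{-2}U=G,\qquad h=m+l.
\end{align}
For odd $n$, this is also the equation for harmonics of degree $h-1$ in three dimensions. For even $n$, it is the equation for degree $h-\frac12$ in two dimensions. The formulas of Kirchhoff and Poisson therefore give the classical representation
\begin{align}\label{rep}
U(\xi,\sigma)=\iint_{\sigma'<\sigma,\ \sigma'<\xi'<\xi}K_h(z)\,G(\xi',\sigma')\,d\xi'd\sigma',\qquad z=\frac{(\xi-\sigma')(\xi'-\sigma)}{(\xi-\sigma)(\xi'-\sigma')}\leqslant1,
\end{align}
where
\[
K_h(z)=\tfrac14P_{h-1}(2z-1)\mathbf 1_{z>0}\quad(n\text{ odd}),\qquad
K_h(z)=\frac1{4\pi}\int_0^\pi\frac{\cos((h-\frac12)\varphi)}{(\cos^2(\varphi/2)-z)^{1/2}}\,\mathbf 1_{\cos^2(\varphi/2)>z}\,d\varphi\quad(n\text{ even}).
\]
Bounding the Legendre polynomial and the cosine in the numerator by $1$, we get
\begin{align}\label{Kunif}
|K_h(z)|\lesssim|z|^{-1/4}\qquad\text{uniformly in }h.
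\end{align}
For even $n$, the formulas of Mehler-Dirichlet and Heine identify $K_h$ with the Legendre functions $\frac14P_{h-1}(2z-1)$ for $z>0$ and $\pm\frac1{2\pi}Q_{h-1}(1-2z)$ for $z<0$. These have a logarithmic singularity at $z=0$, and the second has an expansion starting with $|z|^{-h}$ at infinity. So, for every $n$, the kernel $K=K_m$ satisfies $K(1)=\frac14$ and
\begin{align}\label{Kder}
|(z\partial_z)^iK(z)|\lesssim\mathcal K(z)\doteq\log(1+|z|^{-m})\qquad\text{for }z\neq0,\ i=0,1,2.
\end{align}
Finally, with $r'=(\xi'-\sigma')/2$ we have $\xi-\sigma'\geqslant2\max\{r,r'\}$ in \eqref{rep}. Hence
\begin{align}\label{zlow}
|z|\geqslant\frac{|\xi'-\sigma|}{2\min\{r,r'\}},\qquad\big|r\,\partial_\xi\log|z|\big|\leqslant\frac12.
\end{align}

\subsection{Case $S\geqslant16L'$}

For $(t,x)$ in a fixed small $g$-neighborhood of $D$ and $(t',x')\in D'$, put $Q=(t-t')^2-|x-x'|^2$. Then $Q\asymp LS$, $|\Gamma^aQ|\lesssim LS$ and $|\Gamma^aQ_t|\lesssim L$ for every multi-index $a$. Inside the light cone the fundamental solution is a constant multiple of $Q^{-m}$, the constant being zero for odd $n$. Thus
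\[
|\Gamma^au|+S|\Gamma^au_t|\lesssim(LS)^{-m}\|\chi_{D'}F\|_{L^1(dtdx)}\lesssim(LS)^{-m}L'^{\,n}S'\,Y_j(F;D')=L^{-m}(L'/S)^m\mathcal A.
\]
In case (b) we used $\nu_j+2<n$. This proves \eqref{lin}.

\subsection{Case $S\leqslant8L'$ under assumption {\rm(a)}}

First let $u$ be the forward solution for a source $F\in\mathcal C_0^\infty(D')$, ignoring the initial time. Put $\mathcal A_0=L'^{\,m+1}S'\|F\|_{L^2(g)}$. By \eqref{rep}, \eqref{Kunif}, \eqref{zlow} and the Cauchy-Schwarz inequality,
\begin{align}\label{zero}
\|U(\xi,\sigma,\cdot)\|_{L^2_\omega}\lesssim\iint_{D'}\Big(\frac{L'}{|\xi'-\sigma|}\Big)^{\frac14}\|G(\xi',\sigma',\cdot)\|_{L^2_\omega}\,d\xi'd\sigma'\lesssim(L'S')^{\frac12}\|G\|_{L^2(d\xi d\sigma d\omega)}\asymp\mathcal A_0.
\end{align}

Next, regard the slices $\theta=\text{const}$ as copies of the hyperbolic space $\mathbb H^n$. The function $\tilde u=e^{m\theta}u$ has compact support on each slice and solves
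\[
\tilde u_{\theta\theta}-(\Delta_{\mathbb H}+m^2)\tilde u=e^{(m+2)\theta}F.
\]
Since $\Delta_{\mathbb H}\rho=2m\coth\rho\geqslant2m$, an integration by parts shows that
\[
\mathcal E\doteq\int_{\mathbb H^n}\big(\tilde u_\theta^2+|\nabla_{\mathbb H}\tilde u|^2-m^2\tilde u^2\big)\geqslant\int_{\mathbb H^n}\big(\tilde u_\theta^2+|\nabla_{\mathbb H}\tilde u+m\tilde u\nabla_{\mathbb H}\rho|^2\big).
\]
On a slice we have $\|e^{m\theta}f\|_{L^2(\mathbb H^n)}=\|t^mf\|_{L^2(g)}=\|r^mf\|_{L^2(d\rho d\omega)}$, and on $D'$ we have $e^{2\theta}\asymp L'S'$. So the energy identity gives $\mathcal E^{1/2}\lesssim\mathcal A_0$.

Let $\widetilde D$ be the unit $g$-neighborhood of $D$, and let $\Sigma$ be its intersection with any slice. Then $\rho$ ranges over an interval of bounded length on $\Sigma$. Also $|\nabla_{t,x}u|\lesssim\sigma^{-1}(|u_\theta|+|\nabla_{\mathbb H}u|)$. Hence \eqref{zero} and the energy bound imply
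\[
L^m\big(\|u\|_{L^2(\Sigma,g)}+S\|\nabla_{t,x}u\|_{L^2(\Sigma,g)}\big)\lesssim\mathcal A_0.
\]

The commutators $[\Gamma,\Box]$ are multiples of $\Box$, and the commutators $[\Gamma,\nabla_{t,x}]$ are constant vector fields. So we may apply the last estimate to $\Gamma^au$. Let $\tilde\chi\in\mathcal C_0^\infty(\widetilde D)$ equal $1$ on $D$, with uniform bounds, and let $u$ now be the forward solution for $\chi_{D'}F$. For every integer $i\geqslant0$, the map $F\mapsto L^m\tilde\chi\,(u,Su_t)$ is then bounded from $H^i(g)$ to $H^i(g)$, and also to $H^i$ of each slice, with norm $\lesssim L'^{\,m+1}S'$. By interpolation this holds with $k$ in place of $i$. Since $k>n/2$, the Sobolev embedding on the slices gives the same bound in $L^\infty$. This is \eqref{lin} for the forward solution.

Only finitely many cells $D'$ meet $\{t\leqslant t_0\}$. For these, the solution with zero data at $t_0$ differs from the forward solution for an extension of $F$ by a free wave. Its data are bounded in $H^{k+1}\times H^k$ and supported in $\{\sigma\geqslant\frac12\}$. A cut-off in $t_0-\frac18<t<t_0$ turns it into the forward solution for an $H^k$ source supported in a fixed compact subset of the cone. The argument above applies to this source as well.

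\subsection{Case $S\leqslant8L'$ under assumption {\rm(b)}}

\begin{lem}\label{Lrad}
Let $n\geqslant4$. Let $G$ be radial, supported in $D'\cap\{t\geqslant t_0\}$, and such that $|G|+r|G_\xi|\leqslant(r/t)^{d-2}$ for $t>t_0$. Define $U$ by \eqref{rep} with $h=m$, and let $W=U_t$. Then the following estimates hold for $\sigma\leqslant16L'$:
\begin{itemize}
\item[\rm(i)] if $0<d<\min\{2,m\}$ and $d\neq1$, then $|U|+r|U_\xi|\lesssim L'S'(r/t)^d$;
\item[\rm(ii)] if $1<d<2$, then $\sigma(|W|+r|W_\xi|)\lesssim L'S'(r/t)^{d-1}$.
\end{itemize}
\end{lem}

For $j=2$, estimate \eqref{lin} is (i) with $d=m-\nu_2$. For $j=1$, it follows from (ii) with $d=m-\nu_1+1$ and (i) with $d=m-\nu_1$.

\begin{proof}
Put $\eta=\min\{1,r/L'\}$. Since $\sigma\leqslant16L'$, we have $\eta\lesssim r/t$. For $0<e<1$ and $H=(r'/L')^{e-2}\mathbf 1_{D'}$ we claim that
\begin{align}\label{basic}
\iint\mathcal K(z)H(\xi',\sigma')\,d\xi'd\sigma'+r\int_{\sigma'<\sigma}H(\xi,\sigma')\,d\sigma'\lesssim L'S'\eta^e.
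\end{align}
Double integrals are taken over the domain in \eqref{rep}.

Since $m>1$, the function $\mathcal K$ is integrable. By \eqref{zlow}, its integral in $\xi'$ is $\lesssim\min\{r,r'\}$ for fixed $r'$, and $\lesssim L'\eta$ for fixed $\sigma'$. In the single integral, $r\leqslant r'\leqslant L'$. If $S'\leqslant L'/8$, then $H\lesssim1$ and both terms in \eqref{basic} are $\lesssim L'S'\eta$. Otherwise $S'\asymp L'$, and both terms are bounded by a constant times
\[
\int_0^{L'}\min\{r,r'\}(r'/L')^{e-2}\,dr'\lesssim L'^{\,2}\eta^e.
\]
This proves \eqref{basic}.

When $L'\lesssim1$, estimate \eqref{basic} also holds for the measure $H=r'^{\,e-1}\mathbf 1_{D'}\delta(t'-t_1)$, uniformly in $t_1$. Indeed, by rearrangement the first term is $\lesssim\int_0^\infty r'^{\,e-1}\mathcal K(r'/C\eta)\,dr'\lesssim\eta^e$. The second is $\lesssim r\,r'^{\,e-1}$ at a point with $r\leqslant r'\lesssim1$.

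\emph{Proof of {\rm(i)} for $d<1$.} Differentiating \eqref{rep} gives
\[
U_\xi=\frac14\int_{\sigma'<\sigma}G(\xi,\sigma')\,d\sigma'+\iint zK'(z)\,(\partial_\xi\log|z|)\,G\,d\xi'd\sigma'.
\]
Now use \eqref{Kder}, \eqref{zlow} and \eqref{basic} with $e=d$.

\emph{Proof of {\rm(ii)}.} Cutting off near $r=0$ and $t=t_0$ and mollifying, we may assume that $G$ is smooth and vanishes near the axis. This preserves the hypotheses up to constants, with one exception. When $L'\lesssim1$, the cut-off near $t_0$ adds to $G_\xi$ a term dominated by an average of the measures just considered, with $e=d-1$.

By invariance under time translations, $W=\iint K(z)(G_{\xi'}+G_{\sigma'})$. For fixed $\xi'$, the sign of $z$ does not depend on $\sigma'$. So we may integrate by parts in $\sigma'$:
\[
W=\frac14\int_\sigma^\xi G(\xi',\sigma)\,d\xi'+\iint\big(K(z)G_{\xi'}-zK'(z)\lambda G\big)\,d\xi'd\sigma',\qquad\lambda=\frac1{\xi'-\sigma'}-\frac1{\xi-\sigma'}.
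\]
Since $z=1$ and $\lambda=0$ for $\xi'=\xi$, it follows that
\[
W_\xi=\frac14G(\xi,\sigma)+\frac14\int_{\sigma'<\sigma}G_\xi(\xi,\sigma')\,d\sigma'+\iint\partial_\xi\big(K(z)G_{\xi'}-zK'(z)\lambda G\big)\,d\xi'd\sigma'.
\]
The first terms of $W$ and of $rW_\xi$ are $\lesssim L'\eta^{d-1}$, and they vanish unless $\sigma\asymp S'$. For the other terms, note that
\[
|\lambda|+r|\lambda_\xi|\lesssim\frac1{r'},\qquad|G_{\xi'}|+\frac{|G|}{r'}\lesssim\frac1{L'}\Big(\frac{r'}{L'}\Big)^{d-3}.
\]
By \eqref{Kder}, \eqref{zlow} and \eqref{basic} with $e=d-1$, they contribute $\lesssim S'\eta^{d-1}$ to $|W|+r|W_\xi|$. The term from the cut-off near $t_0$ obeys the same bound. As $\sigma\lesssim L'$, this proves (ii).

\emph{Proof of {\rm(i)} for $1<d<\min\{2,m\}$.} The case $d=\frac12$ applies to $G$ and gives the claim for $r\geqslant\sigma$. Fix $\sigma$ and let $f(r)=U(\sigma+2r,\sigma)$ for $0<r\leqslant\sigma$. Either $f\equiv0$ or $\sigma\asymp L'$. In the latter case, \eqref{EPD} and (ii) give
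\[
\big|-f''+m(m-1)r^{-2}f\big|=|G-4W_\xi|\lesssim L'S'r^{-2}(r/\sigma)^d.
\]
Here we used that $G$ vanishes on this segment unless $\sigma\asymp S'$. The case $d=\frac12$ also gives $f(0+)=0$ and $|f(\sigma)|\lesssim L'S'$. Since $m(m-1)>d(d-1)$, the function $CL'S'(r/\sigma)^d$ is a supersolution for large $C$. By the maximum principle it bounds $|f|$. By the equation, $r^2|f''|$ obeys a bound of the same form. Interpolation on $[r/2,r]$ then gives it for $r|f'|=2r|U_\xi|$.
\end{proof}

\subsection{The damping term}\label{Sdamp}

We now allow any $b_j$ satisfying \eqref{symb}. Multiplying $u$ and $F$ by $\exp(\frac12\int_{t_0}^tb_j)$ changes all norms by bounded factors. It reduces the equation to
\[
\Box u=a(t)u+F_0,\qquad a=\tfrac12b_j'+\tfrac14b_j^2,\qquad F_0=\chi_{D'}F,
\]
and \eqref{symb} gives $Y_j(au;D)\lesssim L^{-2-\delta}X_j(u;D)$. Define
\[
\mathcal N(L)=\max_{S\leqslant L}\frac{L^mX_j(u;D_{L,S})}{w(L'/S)}.
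\]

First, for every $L_0$ we have $\mathcal N(L)\leqslant C(L_0)\mathcal A$ when $L\leqslant L_0$. To see this, let $\Box^{-1}$ be the solution operator with zero data and write
\[
u=\sum_{i<i_0}(\Box^{-1}a)^i\Box^{-1}F_0+(\Box-a)^{-1}(a\Box^{-1})^{i_0}F_0.
\]
The undamped estimate bounds the terms of the sum, since only finitely many cells are involved. Moreover, $F_0\in L^1_tH^{-n}_x$, and each factor $\Box^{-1}$ gains one derivative. So for large $i_0$ the last term is bounded on bounded time intervals, in any prescribed $\mathcal C^l$ norm, by a constant times $\|F_0\|_{L^1}$.

Next, we apply the undamped estimate to $F_0$ and to each $\chi_{D''}au$. This gives
\[
L^mX_j(u;D)\lesssim w(L'/S)\mathcal A+\sum_{L''\geqslant L'/2}w(L''/S)\,L''^{\,-1-\delta}\mathcal N(L'')\sum_{S''\leqslant L''}S''w(L'/S'').
\]
Since $\mu\leqslant1$, the inner sum is $\lesssim L''(L'/L'')^\mu\log(2L'')$. Also $w(L''/S)(L'/L'')^\mu\lesssim w(L'/S)$. Hence
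\[
\sup_L\mathcal N(L)\leqslant C\mathcal A+C\sum_{L''}L''^{\,-\delta}\log(2L'')\,\mathcal N(L'')\leqslant C(L_0)\mathcal A+\tfrac12\sup_L\mathcal N(L),
\]
if $L_0$ is fixed large enough. The supremum may be assumed finite. Indeed, cutting $a$ off at an arbitrarily late time leaves finitely many cells $D''$ and does not affect the constants. Thus $\sup_L\mathcal N(L)\lesssim\mathcal A$, and Proposition \ref{Plin} is proved. \qed

\section{Proof of Theorem \ref{Tex}}\label{Sex}

\subsection{The fixed point problem}

Let $T\in(2t_0,\infty]$. Let $\zeta$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Given $v$, define $u$ and then $v^*$ by
\[
\Box u+b_1u_t=\zeta(t/T)|v|^q,\qquad\Box v^*+b_2v^*_t=\zeta(t/T)|u_t|^p,
\]
with the data of \eqref{sys}. A fixed point $v^*=v$ gives a weak solution for $t_0\leqslant t<T$. Only cells with $L<8T$ meet the supports of the sources, so from now on $L,L'<8T$. For an exponent $a\geqslant pq$ put
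\begin{align*}
\mathsf V(L,S)&=L^mX_2(v;D_{L,S}),&\mathsf v_a(L)&=\Big(\sum_{S\leqslant L}S\,\mathsf V(L,S)^a\Big)^{1/a},\\
\mathsf W(L,S)&=L^mS^{-1}X_1(u;D_{L,S}),&\mathsf w(L)&=\Big(\sum_{S\leqslant L}S\,\mathsf W(L,S)^p\Big)^{1/p}.
\end{align*}
Define $\mathsf V^*$ and $\mathsf v_a^*$ in the same way from $v^*$.

\begin{lem}\label{Lfix}
Suppose that, for some $a\geqslant pq$ and some positive sequence $\bar{\mathsf v}(L)$, the map $v\mapsto v^*$ preserves the set $\mathcal B=\{v:\mathsf v_a(L)\leqslant\bar{\mathsf v}(L)\text{ for all }L\}$. Then it has a fixed point. In case {\rm(a)} this fixed point gives the unique bounded energy solution.
\end{lem}

\begin{proof}
The set $\mathcal B$ is convex, and it is closed for $L^1$ convergence on bounded sets. By the Schauder-Tychonoff theorem, it suffices to show that the map is continuous and has relatively compact image in this topology.

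In case (a), both sources are bounded on bounded sets, uniformly on $\mathcal B$. The energy estimate gives continuity, and Rellich's theorem gives compactness. The fixed point gives a bounded energy solution. Such solutions are unique, also locally in backward light cones, by the energy estimate and Gronwall's lemma.

In case (b), split each source by a smooth cut-off at $r\asymp\epsilon$. If $\nu_1,\nu_2$ are increased slightly, so that \eqref{nu} still holds, the $Y_j$ norms of the inner parts tend to zero with $\epsilon$. By Proposition \ref{Plin}, their contributions to $u_t$ and $v^*$ tend to zero in $L^1$ on bounded sets, uniformly on $\mathcal B$. For fixed $\epsilon$ the outer parts are uniformly bounded on bounded sets, and we argue as in case (a).
\end{proof}

By Proposition \ref{Plin} and \eqref{nonlin},
\begin{align}
S^{\frac1p}\mathsf W(L,S)&\lesssim\varepsilon S^{\frac1p-1}+\sum_{L'\leqslant2L}L'^{\,1-\beta}\sum_{S'\leqslant\min\{2S,L'\}}(S'/S)^{1-\frac1p}\,S'^{\,\frac1p}\mathsf V(L',S')^q,\label{dW}\\
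S^{\frac1a}\mathsf V^*(L,S)&\lesssim\varepsilon S^{\frac1a-\mu}+\sum_{L'\leqslant2L}(S/L')^{\frac1a}w(L'/S)\,L'^{\,1-\alpha+\frac1a}\mathsf w(L')^p.\label{dV}
\end{align}
Take the $\ell^p$ norm of \eqref{dW} in $S$, using Minkowski's inequality in $L'$ and Young's convolution inequality in $S'$. Take the $\ell^{pq}$ norm of \eqref{dV} with $a=pq$, using Minkowski's inequality. In view of \eqref{id}, we obtain
\begin{align}
L^{\Theta_1}\mathsf w(L)&\lesssim\varepsilon L^{\Theta_1}+\sum_{L'\leqslant2L}(L/L')^{\Theta_1}\big(L'^{\,\Theta_3}\mathsf v_{pq}(L')\big)^q,\label{w1}\\
L^{\Theta_3}\mathsf v^*_{pq}(L)&\lesssim\varepsilon J(L)+\sum_{L'\leqslant2L}J(2L/L')\big(L'^{\,\Theta_1}\mathsf w(L')\big)^p.\label{v1}
\end{align}

In the critical cases we use Young's inequality in $L'$ instead. If $\mu a>1$, the kernel in \eqref{dV} is summable over the dyadic values of $S/L'$. Hence
\begin{align}\label{v2}
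\mathsf v_a^*(L)\lesssim\varepsilon+\big\|L'^{\,1-\alpha+\frac1a}\mathsf w(L')^p\big\|_{\ell^a(L'\leqslant2L)}.
\end{align}
If $a>pq$, the inner sum in \eqref{dW} is at most a constant times
\[
\min\big\{(S/L')^{\frac1p-\frac qa},(S/L')^{\frac1p-1}\big\}\,L'^{\,\frac1p-\frac qa}\,\mathsf v_a(L')^q.
\]
This kernel is summable as well, so
\begin{align}\label{w2}
\mathsf w(L)\lesssim\varepsilon+\big\|L'^{\,1-\beta+\frac1p-\frac qa}\mathsf v_a(L')^q\big\|_{\ell^p(L'\leqslant2L)}.
\end{align}

It remains to choose $a$ and $\bar{\mathsf v}$. In each case we first fix a large constant $A$, and then take $c$ and $\varepsilon_0$ small. Constants denoted by $C$ do not depend on $A$.

\subsection{Case $\Theta\neq0$}

If $\Theta<0$, then $J(t)\asymp t^\Theta$. If $\Theta>0$, then $J(t)\asymp t^{e}(\log2t)^{e'}$ for some $e>0$ and $e'\geqslant0$. In both cases, summing a geometric series gives
\[
\sum_{L'\leqslant2L}J(2L/L')J(L')^s\lesssim J(L)\max\{1,J(L)\}^{s-1}\qquad\text{for }s>1.
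\]
Take $a=pq$ and $\bar{\mathsf v}(L)=A\varepsilon L^{-\Theta_3}J(L)$. Suppose that $\varepsilon\max\{1,J(L)\}$ is small, depending on $A$, for all $L<8T$. Then \eqref{w1} gives $L^{\Theta_1}\mathsf w(L)\leqslant C\varepsilon J(L)$, and \eqref{v1} gives $L^{\Theta_3}\mathsf v_{pq}^*(L)\leqslant C\varepsilon J(L)$. So $\mathcal B$ is preserved. The smallness condition holds with $T=\infty$ if $\Theta<0$, and it holds when $\varepsilon J(T)$ is small if $\Theta>0$.

\subsection{Case $\Theta_1=0>\Theta_3$}

Here and in the next case, let $\log T=\Lambda\doteq c\varepsilon^{-\kappa}$, and recall that $\mu pq>1$.

By \eqref{id}, $1-\alpha+\frac1{pq}>0$. So we can fix $a>pq$ with $e\doteq1-\alpha+\frac1a>0$. Since $\Theta_1=0$, the exponent of $L'$ in \eqref{w2} equals $-qe$. Take $\bar{\mathsf v}(L)=A(\varepsilon+\varepsilon^pL^e)$. As $\kappa=p(pq-1)$, estimate \eqref{w2} gives
\[
\mathsf w(L)\leqslant C\varepsilon+CA^q\big(\varepsilon^q+\varepsilon^{pq}\Lambda^{1/p}\big)\leqslant2C\varepsilon.
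\]
Then \eqref{v2} gives $\mathsf v_a^*(L)\leqslant C(\varepsilon+\varepsilon^pL^e)\leqslant\bar{\mathsf v}(L)$.

\subsection{Case $\Theta_3=0\geqslant\Theta_1$}

Take $a=pq$ and $\bar{\mathsf v}=A\varepsilon$. By \eqref{id}, estimate \eqref{v2} reads
\[
\mathsf v_{pq}^*(L)\lesssim\varepsilon+\big\|\big(L'^{\,\Theta_1}\mathsf w(L')\big)^p\big\|_{\ell^{pq}(L'\leqslant2L)}.
\]
If $\Theta_1<0$, then \eqref{w1} gives $L^{\Theta_1}\mathsf w(L)\lesssim\varepsilon L^{\Theta_1}+(A\varepsilon)^q$. As $\kappa=pq(pq-1)$, we get
\[
\mathsf v_{pq}^*\leqslant C\big(\varepsilon+\varepsilon^p+(A\varepsilon)^{pq}\Lambda^{\frac1{pq}}\big)\leqslant A\varepsilon.
\]
If $\Theta_1=0$, then \eqref{w1} gives $\mathsf w\lesssim\varepsilon+(A\varepsilon)^q\Lambda$, so
\[
\mathsf v_{pq}^*\leqslant C\big(\varepsilon+\varepsilon^p\Lambda^{\frac1{pq}}+(A\varepsilon)^{pq}\Lambda^{p+\frac1{pq}}\big).
\]
By the choice of $\kappa$, the last term in the bracket equals $A^{pq}c^{p+\frac1{pq}}\varepsilon$. For the middle term, \eqref{id} gives $\beta=1<\alpha$, so $q<p$. Hence
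\[
\frac{\kappa}{pq}=\frac{pq-1}{p^2q+1}<\frac{p^2-1}{p+1}=p-1,
\]
and the middle term is $o(\varepsilon)$. Again $\mathsf v_{pq}^*\leqslant A\varepsilon$.

Lemma \ref{Lfix} thus applies in every case. Undoing the time translation, and decreasing $c$ if necessary, completes the proof of Theorem \ref{Tex}. \qed

\section{Proof of Theorem \ref{Tno}}\label{Sno}

We make $v$ almost vanish along an incoming light cone. The resulting singularity of $|v|^q$ then focuses at the vertex. In this section
\[
\xi=t+r-1,\qquad\lambda=m(m-1),\qquad\mathcal P=\partial_t^2-\partial_r^2+\lambda r^{-2}.
\]

\subsection{One focusing wave}

The equation $(1-y^2)f''+\lambda f=0$ has a regular singular point at $y=1$, with exponents $0$ and $1$. So it has a solution that is analytic near $1$, with $f(1)=0$ and $f'(1)=1$. Near $(t,r)=(0,1)$, the function $V_0=rf\big(\frac{1-t}{r}\big)$ satisfies
\[
\mathcal PV_0=0,\qquad V_0=-\xi+O(\xi^2).
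\]
Fix a small $\eta>0$ and radial $\varphi_0,\varphi_1\in\mathcal C_0^\infty(B_2)$ that agree with the Cauchy data of $r^{-m}V_0$ for $|r-1|\leqslant3\eta$.

\begin{lem}\label{Lfoc}
For all small $\varepsilon>0$, there is no bounded energy solution on $[0,2]$ with data $(0,0,\varepsilon\varphi_0,\varepsilon\varphi_1)$ such that $|u_t|,|v|\leqslant1$.
\end{lem}

\begin{proof}
Suppose there is one. It is radial by uniqueness. Put $U=r^mu$ and $G=r^m|v|^q$, so that $\mathcal PU=G$.

In the triangle $|r-1|\leqslant3\eta-t$, the radial equations are one-dimensional wave equations with bounded coefficients. There, d'Alembert's formula and Gronwall's lemma give successively $v=O(\varepsilon)$, $u_t=O(\varepsilon^q)$ and
\begin{align}\label{near}
r^mv=\varepsilon V_0+O(\varepsilon^{pq}).
\end{align}

Fix $k$ with $\frac32<k<\min\{2,p+\frac12,q+\frac12\}$. Energy estimates and \eqref{Kateb} bound, in this order and uniformly in $t$ and $\varepsilon$, the norms
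\[
\|v\|_{H^1},\quad\|u_t\|_{H^1},\quad\|v\|_{H^2},\quad\|u_t\|_{H^k},\quad\|v\|_{H^{k+1}}+\|v_t\|_{H^k},\quad\|v_{tt}\|_{H^{k-1}}.
\]
Strauss's radial inequality $r^m|F|\lesssim\|F\|_{L^2}^{1/2}\|\nabla F\|_{L^2}^{1/2}$ \cite{Str}, applied to Littlewood-Paley pieces, shows that $r^m|F|\lesssim\|F\|_{H^{k-1}}$ for radial $F$. Hence $r^m(|v_t|+|v_{tt}|)\lesssim1$. Since $|\cdot|^q$ is convex, it follows that
\begin{align}\label{conv}
|G_t|\leqslant C,\qquad G_{tt}\geqslant-C\quad\text{in the sense of distributions}.
\end{align}

Let $h=\varepsilon^e$, where
\[
\frac{q}{\min\{m,2\}-q}<e<pq-1.
\]
Take $0\leqslant\phi\in\mathcal C_0^\infty((-1,1))$ with $\phi\not\equiv0$. Take a smooth $\chi\geqslant0$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
\[
H(\xi)=h^2\phi(\xi/h),\qquad\psi=\chi(r/h)\Big(H'(\xi)-\frac{\lambda}{2r}H(\xi)\Big).
\]
One computes $\mathcal P(H'-\frac{\lambda}{2r}H)=-\frac12\lambda(\lambda-2)r^{-3}H$. Including the cut-off, we get $|\mathcal P\psi|\lesssim h^2r^{-3}$, with support in $\{r\geqslant h,\ |\xi|\leqslant h\}$. As $U$ has zero data and $|U_t|\leqslant r^m$,
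\[
\iint_{t>0}G\psi_t\,dt\,dr=-\iint_{t>0}U_t\,\mathcal P\psi\,dt\,dr\lesssim h^3\int_h^2r^{m-3}dr\lesssim h^{1+\min\{m,2\}}\log\frac1h.
\]

We now bound the left-hand side from below. For $h\leqslant r\leqslant1-\eta$, integration by parts and \eqref{conv} give
\[
\int G\psi_t\,dt=\chi(r/h)\int\Big(G_{tt}+\frac{\lambda}{2r}G_t\Big)H\,dt\geqslant-C\frac{h^3}{r}.
\]
So this region contributes at least $-Ch^3\log\frac1h$.

For $r\geqslant1-\eta$ we use \eqref{near} and $\varepsilon^{pq-1}=o(h)$. On the support of $\psi$ they give $G=\varepsilon^qr^{-\beta}(|\xi|^q+o(h^q))$. Moreover, $\psi_t=H''+O(h)$, and
\[
\int|\xi|^qH''\,d\xi=q(q-1)\int|\xi|^{q-2}H\,d\xi\asymp h^{q+1}.
\]
The strip $|r-1|\leqslant h$, where $t>0$ truncates the integral, contributes $O(\varepsilon^qh^{q+2})$. So the region $r\geqslant1-\eta$ contributes $\gtrsim\varepsilon^qh^{q+1}$.

Altogether, $\varepsilon^q\lesssim h^{\min\{m,2\}-q}\log\frac1h$. By the choice of $e$, this is false for small $\varepsilon$.
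\end{proof}

\subsection{Conclusion of the proof}

Let $x_j=(2^{-j},0,\dots,0)$ and $\rho_j=4^{-j}$. Take $u_0=u_1=0$ and
\[
v_i(x)=\sum_{j\geqslant10}\rho_j^{-i}\exp(-1/\rho_j)\,\varphi_i\Big(\frac{x-x_j}{\rho_j}\Big),\qquad i=0,1.
\]
These data belong to $\mathcal C_0^\infty(\R^n)$. Suppose that a bounded energy solution exists for some $\varepsilon,T>0$. By finite propagation speed, for large $j$ the wave issued from the $j$-th piece does not meet the others while $t\leqslant2\rho_j$. We restrict to this wave and rescale it:
\[
\tilde u(t,x)=\rho_j^{\frac{2q+1}{pq-1}-1}u(\rho_jt,x_j+\rho_jx),\qquad\tilde v(t,x)=\rho_j^{\frac{p+2}{pq-1}}v(\rho_jt,x_j+\rho_jx).
\]
This is a solution on $[0,2]$ with data $(0,0,\varepsilon_j\varphi_0,\varepsilon_j\varphi_1)$, where $0<\varepsilon_j\to0$. For large $j$ it satisfies $|\tilde u_t|,|\tilde v|\leqslant1$, which contradicts Lemma \ref{Lfoc}. \qed

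\section{Final remarks}\label{Sfin}

\subsection{The intersection point of the two arcs}

By \eqref{id}, the critical curve is given by $\Theta_1=0$ for $q\geqslant p_{\Gla}(n)$ and by $\Theta_3=0$ for $q\leqslant p_{\Gla}(n)$. At the intersection point,
\[
q=p_{\Gla}(n),\qquad(n-1)p^2-(n+1)p-\frac{2(n-1)}{n+1}=0.
\]
In particular, $p_{\Gla}(n)<p<p_{\Str}(n)$. For $n=3$ this is the point $(p,q)=(1+\frac{\sqrt6}{2},2)$ noted in \cite{DFW}.

\subsection{Comparison with other results}

On the arc $\Theta_1=0>\Theta_3$, the exponent $p(pq-1)$ was obtained in \cite{PT} for $b_1=b_2=0$, and Theorem \ref{Tex} shows that it is optimal. The discussion in \cite[Section 6.6]{PT} quotes from \cite{ISW} the exponent $q(pq-1)$ for $\Theta_1=0$. By Theorem \ref{Tex}, that bound cannot hold as quoted on the part of the arc where $p_{\Gla}(n)<q<p$.

Two questions remain open. For $n\geqslant4$, we do not know whether weak solutions exist up to the times in Theorem \ref{Tex} when neither (a) nor (b) holds, since Theorem \ref{Tno} excludes only bounded solutions. Also, our existence theorem requires \eqref{symb}, and we make no existence claim for coefficients that are merely summable.

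\end{document}
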